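# Schilder's theorem for SLE and the sharp constants in its path regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop a large deviation theory for SLE$_\kappa$ in natural time, at fixed $\kappa\in(0,8)$. The cost of following an injective path $f$ is the conformally invariant action $K\int|f'|^{1+8/\kappa}$. For $\kappa\le 8/3$ we prove the full analogues of the theorems of Schilder and Strassen. For every $\kappa\in(0,8)$, the single constant $K$ determines the exact tail of the increments, the law of the iterated logarithm, Lévy's modulus and Taylor's variation. We also prove, in this range, the conjecture of Holden and Yuan on the dimension of fast times.

## 1. Introduction

Fix $0<\kappa<8$ and put
$$d=1+\kappa/8,\qquad q=d/(d-1)=1+8/\kappa .$$
Let $\eta:\mathbb R\to\mathbb C$ be two-sided whole-plane SLE$_\kappa$ with $\eta(0)=0$, parametrised by $d$-dimensional Minkowski content [LR, Z1]. Write $\log^*=\max(\log,1)$ and
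$$\omega(h)=h^{1/d}(\log^*\tfrac1h)^{1/q},\qquad \chi(h)=h^{1/d}(\log|\log h|)^{1/q},\qquad \psi(x)=x^d(\log^*\log^*\tfrac1x)^{1-d}.$$

### Previous results

Holden and Yuan [HY] proved that
$$e^{-Cr^q}\le \mathbb P(\operatorname{diam}\eta[0,1]\ge r)\le Ce^{-cr^q},\qquad r\ge1. \tag{1.1}$$
They also showed that the following are deterministic constants in $(0,\infty)$:
$$c_0=\lim_{\delta\downarrow0}\ \sup_{\text{mesh}<\delta}\sum_i\psi(|\eta(t_{i+1})-\eta(t_i)|),\qquad c_1=\lim_{\delta\downarrow0}\ \sup_{0<t-s<\delta}\frac{|\eta(t)-\eta(s)|}{\omega(t-s)},$$
$$c_2=\limsup_{h\downarrow0}\frac{|\eta(h)|}{\chi(h)},\qquad c_3=\limsup_{h\to\infty}\frac{|\eta(h)|}{\chi(h)}.$$
The first two suprema use times in $[0,1]$. They conjectured [HY, Remark 1.5] that the set of fast times
$$\mathrm{Fast}(a)=\Big\{t\in[0,1]:\limsup_{h\downarrow0}\frac{|\eta(t+h)-\eta(t)|}{\omega(h)}\ge a\Big\}$$
has Hausdorff dimension exactly $1-\mathrm{const}\cdot a^q$.

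Recent work [OAI, Z4, Z5] treats the opposite regime, where the curve is unusually dense, and the exact Hausdorff measure of the trace. The large deviation principles surveyed in [W] concern $\kappa\to0$ or $\kappa\to\infty$. To my knowledge, (1.1) was the best available estimate for fast motion at fixed $\kappa$.

### New results

Let $\mathcal C$ be the space of continuous $f:[0,1]\to\mathbb C$ with $f(0)=0$, under the uniform norm. Let $\mathcal N\subset\mathcal C$, the set of *non-crossing* paths, be the closure of the injective paths. Put
$$A(f)=\int_0^1|f'(t)|^q\,dt,$$
with $A(f)=\infty$ if $f$ is not absolutely continuous. For real $N>0$ let $X_N(t)=\eta(Nt)/N$. This process has the law of $N^{-1/q}\eta$. Define
$$J^-(f)=\lim_{\delta\downarrow0}\liminf_{N\to\infty}-\frac1N\log\mathbb P(\|X_N-f\|<\delta),$$
and define $J^+$ in the same way with $\limsup$.

**Theorem 1.** For every $\kappa\in(0,8)$ there is $K=K(\kappa)\in(0,\infty)$ with the following properties.

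(a) If $\xi$ is $|\eta(1)|$, $\max_{[0,1]}|\eta|$ or $\operatorname{diam}\eta[0,1]$, then
$$\mathbb P(\xi\ge r)=\exp\big(-(K+o(1))r^q\big)\qquad\text{as } r\to\infty.$$

(b) $J^-(f)=J^+(f)=KA(f)$ for every injective $f\in\mathcal C$. Moreover, $J^+\le KA$ on $\mathcal N$.

**Theorem 2.** Let $\kappa\le8/3$. Put $I=KA$ on $\mathcal N$ and $I=\infty$ elsewhere.

(a) (Schilder) $X_N$ satisfies the large deviation principle in $\mathcal C$ with speed $N$ and good rate function $I$.

(b) (Strassen) Almost surely, as $h\downarrow0$, the paths $\eta(h\,\cdot)/\chi(h)$ are relatively compact in $\mathcal C$, and their set of limit points is $\{I\le1\}$.

**Theorem 3.** For every $\kappa\in(0,8)$,
$$c_1=c_2=c_3=K^{-1/q},\qquad c_0=K^{1-d}.$$
Almost surely, $\dim_H\mathrm{Fast}(a)=1-Ka^q$ for all $0<a<K^{-1/q}$.

Theorem 2 includes SLE$_2$, the scaling limit of loop-erased random walk, and SLE$_{8/3}$.

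The constant $K$ is characterised by a subadditive limit and is not evaluated. Space-filling SLE is not treated. For $\kappa>8/3$ we do not determine the cost of paths that retrace themselves. The proof of Theorem 2 uses the fact that the central charge is nonpositive.

**Method.** A first-passage quantity, maximised over all domains, is submultiplicative. Re-rooting the curve at a typical point shows that the optimal domain is no faster than the whole plane (Section 3). The cheapest fast path is then a straight line. Every analytic arc is a conformal image of a line with the same action, so lower bounds follow without gluing SLE segments (Section 4). For $\kappa\le8/3$, the past of the curve can be erased repeatedly at bounded cost, which handles retracing (Section 5). Section 6 proves the almost sure statements.

## 2. Tools

*Length*, written $\operatorname{len}$, means natural time. Under a conformal map $\varphi$, the length element is multiplied by $|\varphi'|^d$. In a general domain we define length by this rule, allowing the value $\infty$.

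Let $\tau_r=\inf\{t\ge0:|\eta(t)|=r\}$ and $\mathcal F_t=\sigma(\eta|_{[0,t]})$. Let $T_u$ be the time $t$ at which $\eta[0,t]$ has logarithmic capacity $e^u$. By Koebe's theorem, $\eta[0,T_u]\subset\overline B(0,4e^u)$.

We use the following known facts.

**(F1) Structure** [Z1, Section 2 and Corollary 4.7]. The process $\eta$ is $1/d$-self-similar and has stationary increments. Its law is invariant under rotations and time reversal. Each arm is a whole-plane SLE$_\kappa(2)$. If $\eta$ is run from time $-\infty$ and stopped before reaching $0$, the remainder is a two-sided radial SLE through $0$. This means a radial SLE$_\kappa(2)$ to $0$, followed by a chordal SLE$_\kappa$ to the force point. For $\kappa\le4$ the curve is simple.

**(F2) Densities** [SW]. Consider a simply connected $D\subset\widehat{\mathbb C}$, prime ends $a\neq b$, and $z\in D$. For curves started at $a$, let

- $P^{\rm rad}$ be radial SLE$_\kappa$ to $z$;
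- $P^{(2)}$ be radial SLE$_\kappa(2)$ to $z$ with force point $b$;
- $P^{\rm ch}$ be chordal SLE$_\kappa$ to $b$.

*Radial time* is the decrease of the log conformal radius at $z$, or the increase of log capacity if $z=\infty$. At radial time $t$, map the remaining domain to $\mathbb D$, sending $z$ to $0$ and the tip to $1$. Let $e^{i\theta_t}$ be the image of $b$, and put $S_t=\sin(\theta_t/2)$.

Before $z$ is separated from $b$, the densities of $P^{(2)}$ and $P^{\rm ch}$ with respect to $P^{\rm rad}$ are
$$e^{w(w+4)t/(8\kappa)}\Big(\frac{S_t}{S_0}\Big)^{w/\kappa}\exp\Big(-\frac{6-\kappa}{4\kappa}\int_0^tS_s^{-2}ds\Big), \tag{2.1}$$
with $w=2$ and $w=\kappa-6$ respectively. So, up to any stopping time with radial time at most $t_*$,
$$P^{(2)}\le C(t_*)S_0^{1-8/\kappa}P^{\rm ch},\qquad\text{and, if }\kappa\le6,\qquad P^{(2)}\le C(t_*)S_0^{-2/\kappa}P^{\rm rad}. \tag{2.2}$$

**(F3) Mixing** [Z2, Appendix B]. Under $P^{(2)}$, the angle has invariant density $\varpi\propto\sin^{8/\kappa}(\theta/2)$. For whole-plane SLE$_\kappa(2)$, this is its law at each fixed capacity. The eigenfunction expansion of the transition density $p_s$ gives, uniformly in $\theta$,
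$$p_s(\theta,\cdot)\le C_s\varpi\quad(s>0),\qquad \tfrac12\varpi\le p_s(\theta,\cdot)\le2\varpi\quad(s\ge s_*),$$
for some $s_*<\infty$. Both factors in (2.2) are $\varpi$-integrable.

**(F4) Re-rooting** [Z3]. Let $\mu$ be the length measure of chordal SLE in $D$, and let $E_z$ denote two-sided radial SLE through $z$. For $F\ge0$,
$$E^{\rm ch}\int F(\gamma,z)\,\mu(dz)=\int_DG(z)\,E_zF(\gamma,z)\,dz,$$
where $G(z)\le C\operatorname{dist}(z,\partial D)^{d-2}$.

**(F5) Conformal quasi-invariance** [Z1, Section 3]. Let $U\ni0$ be a bounded Jordan domain. Let $\varphi$ be univalent near $\overline U$, with $\varphi(0)=0$. Compare the $\varphi$-image of $\eta|_{[0,\infty)}$ stopped at $\partial U$ with $\eta|_{[0,\infty)}$ stopped at $\partial\varphi(U)$. As unparametrised curves, their laws have a mutual density bounded above and below by positive constants depending on $U$ and $\varphi$.

We recall why the density is bounded. Let $\varphi_t$ be the circle map obtained by conjugating $\varphi$ with the Loewner maps. The density is a product of fixed powers of $|\varphi_t'|$ at the two marked points, a power of the difference quotient between them, and the exponential of an integral over $(-\infty,t]$. The integrand is a linear combination of the Schwarzian of $\varphi_s$ and $|\varphi_s'|^2-1$ at the tip. By reflection, the maps $\varphi_t$ are univalent on a fixed annulus around the circle. They approach rotations exponentially fast as $t\to-\infty$.

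**(F6) A priori bounds.** By [HY, Theorem 1.2], for each bounded interval $I_0$,
$$\mathbb P\Big(\sup_{s,t\in I_0}\frac{|\eta(t)-\eta(s)|}{\omega(|t-s|)}>r\Big)\le Ce^{-cr^q}. \tag{2.3}$$
By [HY, Lemma 2.7] and (1.1),
$$\mathbb P(\eta\text{ returns to }B(0,1)\text{ after }\tau_R)\le CR^{-c}. \tag{2.4}$$
The $\sigma$-field $\mathcal F_{0+}$ is trivial [HY, Proposition 3.15]. Finally, $\tau_1$ has all positive moments [Z4, Theorem 1.2].

## 3. The constant $K$

For $r>1$ define
$$Y(r)=\sup E^{\rm ch}\big[e^{-\operatorname{len}\gamma[0,H]};\,H<\infty\big].$$
Here $H$ is the hitting time of $\overline B(0,1)$. The supremum is over all simply connected domains $D\subset\widehat{\mathbb C}$ containing $B(0,r)$, and all pairs of prime ends. Set $Y(r)=1$ for $r\le1$. Then $Y$ is nonincreasing.

We will often cover a circle of radius $s$ by at most $C(1+s)$ closed unit discs centred on it.

**Lemma 3.1.** The limit $m=-\lim_{r\to\infty}r^{-1}\log Y(r)$ exists in $[0,\infty]$.

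*Proof.* Let $r\ge s\ge3$ and $D\supset B(0,r+s-1)$. Cover $\partial B(0,s)$ by $Cs$ unit discs. Each centre is at distance at least $r-1$ from $\partial D$.

The curve must hit the union of these discs before time $H$. When it first does so, $B(0,s-1)$ either lies in the remaining domain or has been cut off and is never visited. The Markov property gives
$$Y(r+s-1)\le Cs\,Y(r-1)Y(s-1).$$
Since $s\le2rs/(r+s)$, the function $2Cr\,Y(r-1)$ is submultiplicative. Fekete's lemma applies. ∎

Put $Z(r)=\mathbb Ee^{-\tau_r}=\mathbb Ee^{-r^d\tau_1}$.

**Proposition 3.2.** We have $0<m<\infty$ and $Z(r)=e^{-(m+o(1))r}$.

*Proof. Upper bound on $Z$.* Fix a small $\delta>0$ and condition on $\mathcal F_{T_u}$, where $e^u=\delta r$. The radial time from $T_u$ to $\tau_r$, seen from $\infty$, is at most $\log(1/\delta)$. By (2.2) and (F3), we may replace the continuation by chordal SLE to the force point, at the cost of an integrable factor. Covering $\partial B(0,r)$ by unit discs gives
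$$Z(r)\le C_\delta\,r\,Y((1-4\delta)r). \tag{3.1}$$

*Lower bound on $Z$.* Fix $\varepsilon\in(0,1/10)$. Constants may now depend on $\varepsilon$. We prove that for large $r$,
$$Y((1+3\varepsilon)r)\le Cr^dZ((1-\varepsilon)^2r)+Ce^{-cr^q}. \tag{3.2}$$
By scaling, the left side is the supremum of $E^{\rm ch}[e^{-r^d\operatorname{len}\gamma[0,H]};H<\infty]$ over $D\supset B(0,1+3\varepsilon)$, where $H$ is now the hitting time of $\overline B(0,1/r)$.

*Step 1: re-rooting.* For $\mu$-almost every $z\in B(0,\varepsilon)$, the curve visits $z$ once. Let $L_z$ be the length of the curve traced backwards from $z$ until it reaches $\partial B(z,1)$. Let $\zeta_z$ be the smaller of the forward and backward lengths from $z$ to $\partial B(z,\varepsilon/4)$.

On $\{H<\infty\}$, let $\alpha$ be the part of $\gamma[0,H]$ after its last visit to $\partial B(0,\varepsilon)$. The endpoints of $\alpha$ are at least $\varepsilon/2$ apart. So for $z\in\alpha$ we have $\zeta_z\le\operatorname{len}\alpha$ and $L_z\le\operatorname{len}\gamma[0,H]$. Therefore
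$$e^{-r^d\operatorname{len}\gamma[0,H]}\mathbf 1_{H<\infty}\le\int_{B(0,\varepsilon)}e^{-r^dL_z}\zeta_z^{-1}\,\mu(dz).$$
By (F4), it suffices to bound $E_z[e^{-r^dL_z}/\zeta_z]$ by the right side of (3.2), uniformly in $D$ and $z\in B(0,\varepsilon)$.

*Step 2: coupling with $\eta$.* We have $B(z,1+2\varepsilon)\subset D$. By the Schwarz lemma, a uniformising map $(D,z)\to(\mathbb D,0)$ sends $B(z,1+\varepsilon)$ into the disc of radius $(1+\varepsilon)/(1+2\varepsilon)$. Hence there is $s=s(\varepsilon)>0$ such that $\gamma$ avoids $B(z,1+\varepsilon)$ up to radial time $s$.

Stop $\gamma$ at that time. The conformal radius at $z$ is then a deterministic number $R$. Run $\eta$ from time $-\infty$ until the conformal radius at $0$ equals $R$. Given the same angle $\theta$, the two uniformised remainders have the same law.

By (F3), we can therefore couple $\gamma$ with a curve $\tilde\eta$ such that:

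- the law of $\tilde\eta$ is at most $C_s$ times the law of $\eta$;
- the remainder of $\tilde\eta$ is the image of the remainder of $\gamma-z$ under a random conformal map $\Phi$.

Here $\Phi$ restricts to an element of the compact class
$$\mathcal S=\{\Phi:B(0,1+\varepsilon)\to\mathbb C\text{ univalent},\ \Phi(0)=0,\ |\Phi'(0)|=1\}.$$

*Step 3: removing the random map.* By compactness there are deterministic $\Phi_1,\dots,\Phi_n\in\mathcal S$ with the following property. For each $\Phi\in\mathcal S$, some $U_j=\Phi_j((1-\varepsilon)\mathbb D)$ satisfies
$$\overline{U_j}\subset\Phi(\mathbb D),\qquad |(\Phi^{-1})'|\ge(1-\varepsilon)|(\Phi_j^{-1})'|\ \text{ on }U_j.$$
Let $V_j$ be the length of the $\Phi_j^{-1}$-image of the backward arm of $\tilde\eta$, stopped at $\partial U_j$. Then $L_z\ge(1-\varepsilon)^d\min_jV_j$. Reversibility and (F5) give
$$E_ze^{-r^dL_z}\le C\,\mathbb Ee^{-r^d(1-\varepsilon)^d\tau_{1-\varepsilon}}=CZ((1-\varepsilon)^2r).$$

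By Koebe's theorems, $\zeta_z$ is at least a constant times the smaller of the two exit times of $\tilde\eta$ from $B(0,\varepsilon/16)$. So (1.1) gives $P_z(\zeta_z\le t)\le Ce^{-ct^{1-q}}$. As $d(q-1)=q$, it follows that
$$E_z[\zeta_z^{-1};\,\zeta_z<r^{-d}]\le Ce^{-cr^q}.$$
Splitting according to whether $\zeta_z\ge r^{-d}$ proves (3.2).

*Conclusion.* We have $e^{-r}\mathbb P(\tau_r\le r)\le Z(r)\le e^{-r}+\mathbb P(\tau_r\le r)$. By (1.1), $e^{-Cr}\le Z(r)\le e^{-cr}$ for large $r$. So (3.1) gives $m<\infty$, and (3.2) gives $m>0$. Since $q>1$, letting $\delta,\varepsilon\downarrow0$ finishes the proof. ∎

Define
$$K=(d-1)(m/d)^q,\qquad\text{so that}\qquad\sup_{\lambda>0}\,(m\lambda r-\lambda^dt)=Kr^qt^{1-q}. \tag{3.3}$$
Proposition 3.2 says that $-\log\mathbb Ee^{-\lambda\tau_1}\sim m\lambda^{1/d}$. By de Bruijn's Tauberian theorem [BGT, Theorem 4.12.9], this is equivalent to $-\log\mathbb P(\tau_1\le t)\sim Kt^{1-q}$ as $t\downarrow0$. By scaling,
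$$\mathbb P\big(\max_{[0,1]}|\eta|\ge r\big)=e^{-(K+o(1))r^q}. \tag{3.4}$$

We also obtain a uniform estimate. For fixed $r>\delta>0$ and $t>0$, uniformly over $D\supset B(x,Nr)$,
$$P^{\rm ch}\big(\gamma\text{ hits }\overline B(x,N\delta)\text{ within length }Nt\big)\le e^{-N(K(r-\delta)^qt^{1-q}-o(1))}. \tag{3.5}$$
To see this, dilate by $\lambda$ and cover the target circle by unit discs. Markov's inequality bounds the probability by $CNe^{\lambda^dNt}\,Y(\lambda N(r-\delta))$. Now optimise using (3.3).

## 4. Proof of Theorem 1

By (2.3), $X_N$ is exponentially tight in $\mathcal C$. Covering a compact set by finitely many balls shows that, for closed $F$ and finite $a$,
$$J^->a\text{ on }F\quad\Longrightarrow\quad\liminf_N-\tfrac1N\log\mathbb P(X_N\in F)>a. \tag{4.1}$$
We use Riesz's formula
$$A(f)=\sup\sum_i|f(t_i)-f(t_{i-1})|^q(t_i-t_{i-1})^{1-q},$$
where the supremum is over partitions of $[0,1]$. In particular, $A$ is lower semicontinuous.

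### 4.1 Upper bounds

**Lemma 4.1.** Let $f\in\mathcal C$ and $0=t_0<\dots<t_n=1$. Put $r_i=\operatorname{dist}(f(t_i),f[0,t_{i-1}])$. Then
$$J^-(f)\ge K\sum_ir_i^q(t_i-t_{i-1})^{1-q}.$$

*Proof.* Let $e^u=N\delta$, with $\delta$ small. The event $\{\|X_N-f\|<\delta\}$ is decided before $\eta$ leaves $B(0,N(\|f\|+1))$, hence within bounded radial time after $T_u$. As in (3.1), we may replace the continuation after $T_u$ by chordal SLE.

Suppose the rescaled curve stays within $\delta$ of $f$ on $[0,t_{i-1}]$. Its past at the stopping time $T_u\vee Nt_{i-1}$ then avoids $B(Nf(t_i),N(r_i-4\delta))$. If $r_i>5\delta$, the curve must subsequently hit $\overline B(Nf(t_i),N\delta)$ within length $N(t_i-t_{i-1})$. This is impossible if the larger ball has been cut off, and otherwise (3.5) applies. Multiply these conditional bounds and let $\delta\downarrow0$. ∎

**Lemma 4.2.**

(i) If $f$ is injective, then $J^-(f)\ge KA(f)$.

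(ii) If $\|f\|\ge1$ and $J^-(f)\le K$, then $f(t)=e^{i\alpha}t$ for some $\alpha$.

*Proof.* (i) Let $[s,t]$ be an interval of a given partition. Choose $s'\in(s,t)$. Put $\rho=\operatorname{diam}f[s,s']$, and take $0<\ell<\operatorname{dist}(f[0,s],f[s',t])$.

Insert into the partition the first times in $[s,t]$ at which $|f-f(s)|$ reaches $\rho+\ell,\rho+2\ell,\dots$. At each of these times after the first, $f$ is at distance at least $\ell$ from its whole past up to the previous such time. By convexity, the contribution of $[s,t]$ in Lemma 4.1 is at least
$$K\,(|f(t)-f(s)|-\rho-2\ell)_+^q\,(t-s)^{1-q}.$$
Do this in every interval. Let $\ell\downarrow0$ and $s'\downarrow s$, and apply Riesz's formula.

(ii) Let $f^*(t)=\max_{[0,t]}|f|$. In each interval of a partition on which $f^*$ increases, insert a time at which the new maximum is attained. Lemma 4.1 then gives $J^-(f)\ge KA(f^*)$.

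So $A(f^*)\le1$ and $f^*(1)\ge1$. Strict convexity forces $f^*(t)=t$. Hence $|f(t)|=t$, so $f$ is injective. By (i), $A(f)\le1=|f(1)|$, and strict convexity shows that $f$ is linear. ∎

### 4.2 Lower bounds

By (3.4), $\mathbb P(\|X_N\|\ge1)=e^{-(K+o(1))N}$. By Lemma 4.2(ii) and (4.1), all but a vanishing fraction of this probability lies in any given neighbourhood of the lines $t\mapsto e^{i\alpha}t$. Rotation invariance gives $J^+(t\mapsto t)\le K$. Replacing $N$ by $LN$, we get for all $L,\delta>0$
$$\mathbb P\Big(\sup_{t\le L}|X_N(t)-t|<\delta\Big)\ge e^{-N(KL+o(1))}. \tag{4.2}$$

Now let $f\in\mathcal C$ be a polynomial that is injective on $[0,1]$, with $f'\ne0$ there. The same holds on $[0,1+\varepsilon]$ for small $\varepsilon$. Put
$$u(t)=\int_0^t|f'|^q,\qquad L=u(1+\varepsilon),\qquad\varphi=f\circ u^{-1}.$$
The map $\varphi$ is real analytic and injective on $[0,L]$, with nonzero derivative. It therefore extends univalently to a neighbourhood of $[0,L]$.

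Since $d(q-1)=q$, we have
$$|\varphi'(u(t))|^d\,u'(t)=|f'(t)|^{d(1-q)+q}=1.$$
So the $\varphi$-image of the unit speed line, with the transformed natural time, is exactly $f$.

On the event in (4.2), the reparametrised $\varphi$-image of $X_N$ is therefore close to $f$ on $[0,1]$, with an error that vanishes as $\delta\downarrow0$. The unparametrised law of $X_N$ does not depend on $N$, so (F5) holds for $X_N$ with constants independent of $N$. Thus $J^+(f)\le KL$. Letting $\varepsilon\downarrow0$ gives $J^+(f)\le KA(f)$.

The function $J^+$ is lower semicontinuous. The next lemma therefore extends this bound to $\mathcal N$ and completes Theorem 1(b).

**Lemma 4.3.** Every $f\in\mathcal N$ with $A(f)<\infty$ is a uniform limit of polynomials $f_k$ as above with $\limsup A(f_k)\le A(f)$.

*Proof.* Take a generic translate of the square grid of mesh $\varepsilon$. Since $f$ is rectifiable, it avoids the vertices and meets the grid only at finitely many times $0<t_1<\dots<t_n<1$, crossing at each. Put $z_i=f(t_i)$. If $n\le1$, then $\|f\|=O(\varepsilon)$ and a very short segment is an adequate approximation. So assume $n\ge2$.

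Choose a small $\rho$ such that the discs of radius $6\rho$ about the distinct points among the $z_i$ are disjoint. Choose an injective polygonal path $g$ very close to $f$, in general position with respect to the grid. The grid crossings of $g$ form $n$ consecutive nonempty groups, and the $i$th group lies in $B(z_i,\rho)$. Discard the parts of $g$ before the first crossing and after the last.

Identify each square with a strictly convex set by a $(1+\rho)$-bi-Lipschitz map. Replace each arc of $g$ between consecutive crossings by the pullback of the corresponding chord. Disjoint arcs in a square have non-interlacing endpoints, so the new curve is still simple. The chords within the $i$th group lie in $B(z_i,3\rho)$.

In each disc $B(z_i,6\rho)$, apply a $2$-Lipschitz radial homeomorphism that fixes the boundary and contracts $B(z_i,3\rho)$ by a very large factor. This makes the total length of the chords within groups less than $\rho$. The chord from group $i$ to group $i+1$ now has length at most $|z_{i+1}-z_i|+O(\rho)$, where the constant may depend on $f$ and the grid.

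Traverse the resulting pieces at constant speed during the intervals $[t_i,t_{i+1}]$. Use arbitrarily short end pieces for $[0,t_1]$ and $[t_n,1]$, and translate the path to start at $0$. This injective path is within $O(\varepsilon)$ of $f$. By Riesz's formula, its action is at most $A(f)+o(1)$ as $\rho\downarrow0$.

Finally, inscribe a fine polygon and erase its loops, which are short by injectivity. Round the corners and approximate in $C^1$ by a polynomial. These operations move the path, and increase its action, by arbitrarily little. ∎

*Proof of Theorem 1(a).* The maximum is covered by (3.4). The lower bound for $|\eta(1)|$ follows from (b) with $f(t)=vt$ and $v\downarrow1$. It remains to bound the diameter from above. For each integer $n$,
$$\operatorname{diam}\eta[0,1]\le\max_{0\le j<n}\ \max_{0\le t\le1}|\eta(\tfrac jn+t)-\eta(\tfrac jn)|+\max_{0\le j<n}\operatorname{diam}\eta[\tfrac jn,\tfrac{j+1}n].$$
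By (3.4) and (1.1),
$$\mathbb P(\operatorname{diam}\eta[0,1]\ge r)\le ne^{-(K+o(1))(1-\varepsilon)^qr^q}+Cne^{-c\varepsilon^qn^{q-1}r^q}.$$
Take $n$ large, then let $\varepsilon\downarrow0$. ∎

## 5. The full principle for $\kappa\le8/3$

In this section $\kappa\le8/3$. For an oriented simple arc $\beta\subset\mathbb C$, let $Q_\beta$ be radial SLE$_\kappa$ in $\widehat{\mathbb C}\setminus\beta$, from the tip of $\beta$ to $\infty$.

**Lemma 5.1.** Fix $0<\rho<\varepsilon<r$ and $t>0$. Uniformly over $\beta\subset\overline B(0,N\varepsilon)$ with $\operatorname{diam}\beta\ge N\rho$,
$$Q_\beta\big(\gamma\text{ reaches }\partial B(0,Nr)\text{ within length }Nt\big)\le e^{-N(K(r-\varepsilon)^qt^{1-q}-o(1))}.$$

*Proof.* Let $L$ be the length up to $\partial B(0,Nr)$. By scaling and (3.3), it suffices to prove
$$Ee^{-L}\le e^{-N(m(r-\varepsilon)-o(1))}.$$
The circle is reached within radial time $t_*=\log(4r/\rho)$.

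Place a marked point at angle $\theta=\pi$, and run until the angle leaves $(\pi/2,3\pi/2)$. Then place a new marked point at angle $\pi$, and repeat. The radial durations $\Delta_j$ of these stages are i.i.d. exit times of a diffusion with bounded drift. So $Ee^{-\lambda\Delta_j}\le Ce^{-c\sqrt\lambda}$. Taking $\lambda$ to be a small multiple of $n^2$ gives, for large $n$,
$$P(\Delta_1+\dots+\Delta_n\le t_*)\le e^{-cn^2}.$$
With $n=\lceil N^{2/3}\rceil$ this is negligible. We may thus assume that the curve, stopped at the circle, has at most $n$ stages.

By (2.1), each stage has bounded density with respect to chordal SLE aimed at its marked point. Let $R_j$ be the maximal modulus of $\beta$ and the first $j$ stages, rounded up to an integer. If $R_{j+1}-R_j=k\ge2$, then stage $j+1$ reaches the circle of radius $R_j+k-1$. Covering that circle gives, for every $\delta\in(0,m)$ and every $k\ge0$,
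$$E\big[e^{-\text{length of stage }j+1};\,R_{j+1}-R_j=k\ \big|\ \text{past}\big]\le CN\,Y(k-1)\le C_\delta Ne^{-(m-\delta)k}.$$
There are at most $(CN)^n$ sequences of increments, and each has sum at least $N(r-\varepsilon)-1$. Since $n\log N=o(N)$, the claim follows. ∎

**Lemma 5.2 (erasing the past).** Let $0<\rho<1/2$. Let $\alpha\subset\overline B(x,r)$ be a simple arc with its tip on $\partial B(x,r)$. Let $\beta$ be a terminal subarc with
$$\operatorname{diam}\beta\ge\rho r,\qquad\alpha\setminus\beta\subset\overline B(x,(1-\rho)r).$$
Then $Q_\alpha\le C(\rho)Q_\beta$.

*Proof.* Take $x=0$ and $r=1$. Let $G_\alpha,G_\beta$ be the Green functions of the complements, with pole at $\infty$. The radial restriction formula [L, JL] states that
$$\frac{dQ_\alpha}{dQ_\beta}(\gamma)=\mathbf 1_{\gamma\cap(\alpha\setminus\beta)=\emptyset}\ e^{\mathbf c\Lambda/2}\,h^{-b}\Big(\frac{\operatorname{cap}\beta}{\operatorname{cap}\alpha}\Big)^{b(\kappa-2)/4}.$$
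Here $b=(6-\kappa)/(2\kappa)$, and $\mathbf c=(3\kappa-8)b$ is the central charge. The quantity $\Lambda\ge0$ is the Brownian loop measure of loops that avoid $\beta$ and meet both $\gamma$ and $\alpha\setminus\beta$. The number $h$ is the limit of $G_\alpha/G_\beta$ at the tip.

We have $\mathbf c\le0$, and the capacity ratio lies in $[\rho/4,1]$. So it suffices to bound $h$ from below.

Let $\Omega=\{1-\rho<|z|<(1-\rho)^{-1}\}$. The two arcs agree in $\Omega$. For $w\in\Omega$ with $|w|>1$, let $p_+$ and $p_-$ be the probabilities that Brownian motion from $w$ leaves $\Omega$ through the outer and the inner circle respectively, without hitting $\beta$.

Reflect in the unit circle the part of the Brownian path after its last visit to that circle before leaving $\Omega$. This preserves the law up to time change. It sends paths counted by $p_-$ to paths counted by $p_+$, because $\beta\subset\overline{\mathbb D}$. So $p_-\le p_+$. (A similar reflection is used for random walk in [M].)

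On $\overline\Omega$ we have $G_\beta\le\log(3/\operatorname{cap}\beta)\le C(\rho)$. Also $G_\alpha(z)\ge\log|z|$. Hence
$$G_\beta(w)\le2C(\rho)\,p_+,\qquad G_\alpha(w)\ge p_+\log\tfrac1{1-\rho}.$$
Letting $w$ tend to the tip gives $h\ge c(\rho)$. ∎

*Proof of Theorem 2(a).* Since $\eta$ is simple, $J^-=\infty$ off the closed set $\mathcal N$. We have exponential tightness, and $J^+\le I$ by Theorem 1. So it suffices [DZ, Theorem 4.1.11 and Lemma 1.2.18] to show $J^-(f)\ge KA(f)$ for every $f\in\mathcal C$.

*A skeleton of $f$.* Fix $\ell>0$ and set $t_0=0$. Given $t_i$, put $x_i=f(t_i)$. Stop if $f$ never reaches distance $2\ell$ from $x_i$ after $t_i$. Otherwise, the first time after $t_i$ at which $|f-x_i|=r$ is an increasing function of $r$. Choose a continuity point $r_i\in(\ell,2\ell)$ of this function, and let $t_{i+1}$ be its value there. By uniform continuity, the construction ends at some $t_n$.

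For a path $g$, put $\sigma_0=0$. Let $\sigma_{i+1}^-$ and $\sigma_{i+1}$ be the first times after $\sigma_i$ at which $|g-x_i|$ reaches $(1-\rho)r_i$ and $r_i$ respectively. Put $\beta_{i+1}=g[\sigma_{i+1}^-,\sigma_{i+1}]$.

By the choice of $r_i$ and induction, $\sigma_i^-$ and $\sigma_i$ tend to $t_i$ as $\rho\to0$ and $\|g-f\|\to0$. Given $\varepsilon\in(0,1/2)$, we can therefore fix $\rho<\varepsilon/4$ and $\delta>0$ such that $\|g-f\|<\delta$ implies all the events
$$E_i=\big\{\sigma_{i+1}-\sigma_i\le t_{i+1}-t_i+\varepsilon,\ \ \beta_{i+1}\subset B(x_{i+1},\varepsilon\ell)\big\},\qquad0\le i<n.$$

*Iteration.* Measure space and time in the units of $X_N$. Let $p_i$ be the supremum of $Q_\beta(E_i\cap\dots\cap E_{n-1})$ over arcs $\beta\subset B(x_i,\varepsilon\ell)$ of diameter at least $\rho\ell$. Here the starting time of the curve plays the role of $\sigma_i$. Put $p_n=1$.

On $E_i$, the past at time $\sigma_{i+1}$ and its terminal subarc $\beta_{i+1}$ satisfy the hypotheses of Lemma 5.2 in $B(x_i,r_i)$. The remaining events depend only on the future curve. By the Markov property and Lemma 5.2, their conditional probability is at most $C(\rho)p_{i+1}$. Lemma 5.1 then gives
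$$p_i\le C(\rho)\,p_{i+1}\exp\Big(-N\big(K(r_i-\varepsilon\ell)^q(t_{i+1}-t_i+\varepsilon)^{1-q}-o(1)\big)\Big).$$

Stop $X_N$ when its capacity is $\rho\ell$. The stopped arc is admissible for $p_0$, and the events $E_i$ are decided within bounded radial time. The second inequality of (2.2) and (F3) give $\mathbb P(\|X_N-f\|<\delta)\le Cp_0$.

Letting $N\to\infty$ and then $\varepsilon\downarrow0$, we get $J^-(f)\ge KA(f_\ell)$. Here $f_\ell$ interpolates $f$ linearly at the $t_i$ and is constant after $t_n$. Since $\|f_\ell-f\|\le4\ell$, lower semicontinuity of $A$ finishes the proof. ∎

## 6. Almost sure results

We return to $\kappa\in(0,8)$. The covering arguments below follow the Brownian ones [OT, T]. We first need a substitute for independent increments.

Let $g_u$ map the unbounded complementary component of $\eta[0,T_u]$ conformally onto $\{|z|>e^u\}$, fixing $\infty$ and sending the tip to $e^u$. Let $\Gamma_u=g_u(\eta|_{[T_u,\infty)})$. By (F3), for $s\ge s_*$,
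$$\tfrac12\,\mathbb P(\Gamma_{u+s}\in\cdot)\le\mathbb P(\Gamma_{u+s}\in\cdot\mid\mathcal F_{T_u})\le2\,\mathbb P(\Gamma_{u+s}\in\cdot). \tag{6.1}$$
Standard distortion estimates give, for a random angle $\alpha$ and with absolute constants,
$$g_u(z)=e^{i\alpha}z+O(e^u),\qquad g_u'(z)=e^{i\alpha}+O(e^u/|z|). \tag{6.2}$$
The first holds throughout the domain, and the second for $|z|\ge8e^u$.

### 6.1 Fast times and Lévy's modulus

**Lemma 6.1.** If $Ka^q<1$, then
$$\liminf_{M\to\infty}\mathbb P\big(\exists s\in[0,M]:\ \operatorname{diam}\eta[s,s+1]\ge a(\log M)^{1/q}\big)>0.$$

*Proof.* Choose $a'>a$ and $\varepsilon>0$ with $K(a')^q<1-2\varepsilon$. Put
$$R=a'(\log M)^{1/q},\qquad\ell=\lceil M^\varepsilon\rceil,\qquad n=\lceil M^{1-\varepsilon}\rceil,\qquad R'=n^{1/d}R^2.$$
Let $F_j=\{R\le\operatorname{diam}\eta[j,j+1]\le2R\}$. By Theorem 1, $\mathbb P(F_0)=M^{-K(a')^q+o(1)}$. Put $u=\log(2R)+s_*$, so that $F_0\in\mathcal F_{T_{u-s_*}}$.

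Conditionally on $F_0$, each of the following has probability tending to one.

1. Some $F_i$ with $\ell\le i\le n$ occurs. Indeed, the events $F_j\setminus\bigcup_{\ell\le i\le n}F_{j+i}$, for $j\in\ell\mathbb Z\cap[0,n]$, are disjoint and equally likely. So each has probability at most $\ell/n=o(\mathbb P(F_0))$.
2. $\tau_{R^3}\le\ell$ and $\tau_{R'}>n+1$. By the moments of $\tau_1$ and (1.1), this fails with unconditional probability $O(M^{-2})$.
3. The curve avoids $B(0,R^2)$ after $\tau_{R^3}$. By (6.1) and (6.2), the conditional probability of failure is at most twice the unconditional probability of returning to $B(0,4R^2)$ after $\tau_{R^3/4}$. This tends to zero by (2.4).

When all three hold, (6.2) shows that $\Gamma_u$ has an arc of length $1+o(1)$ and diameter at least $(1-o(1))R$. This arc lies outside $B(0,R^2/2)$ and is traced before $\Gamma_u$ leaves $B(0,2R')$. The error terms are deterministic.

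By the upper bound in (6.1), $\Gamma_u$ has such an arc with *unconditional* probability at least $\frac12-o(1)$. Mapping back by (6.2), with at least this probability $\eta$ has an arc of length $1+o(1)$ and diameter at least $(1-o(1))R$ before $\tau_{3R'}$. Finally, $\mathbb P(\tau_{3R'}\le M/2)\to1$. Since $a'>a$, scaling gives the claim. ∎

*Lower bound on the dimension.* Let $Ka^q<\gamma<1$. Rescale Lemma 6.1 with $M=h^{-\gamma}$. For small $h$, with probability bounded below, some $s\in[0,h^{1-\gamma}]$ satisfies $\operatorname{diam}\eta[s,s+h]\ge a\,\omega(h)$. By triviality of $\mathcal F_{0+}$, this almost surely happens for infinitely many $h=2^{-n}$.

Let $W_n$ be the set of $s\in[-1,2]$ such that
$$|\eta(s+h)-\eta(s)|\ge a\,\omega(2^{-n})\quad\text{for some }h\in(0,2^{-n}]. \tag{6.3}$$
By stationarity and Fubini's theorem, almost surely Lebesgue-almost every $t\in[0,1]$ is within $2\cdot2^{-n(1-\gamma)}$ of $W_n$ for infinitely many $n$.

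Take the intervals of radius $\rho_n=2^{-n}/n$ centred at a maximal $2^{-n}$-separated subset of $W_n$. For $0<\nu<1-\gamma$, the concentric intervals of radius $\rho_n^\nu$ cover almost every point of $[0,1]$ infinitely often. The mass transference principle [BV] says that, in this situation, the points of $[0,1]$ covered infinitely often by the original intervals form a set of dimension at least $\nu$.

Every such point $t$ is $a$-fast. Indeed, suppose $|t-s|\le\rho_n$ and (6.3) holds. By (2.3), $|\eta(t)-\eta(s)|=o(\omega(2^{-n}))$, and $h\ge c2^{-n}$ for a random $c>0$. Hence $0<s+h-t\le(1+o(1))2^{-n}$, and the increment from $t$ to $s+h$ is at least $(a-o(1))\omega(2^{-n})$.

This proves $\dim_H\mathrm{Fast}(a)\ge1-Ka^q$. In particular, $c_1\ge K^{-1/q}$.

*Upper bound.* Fix a small $\varepsilon$. Let $\mathcal I_n$ consist of the intervals that meet $[0,1]$, have endpoints in $\varepsilon2^{-n}\mathbb Z$, and have length in $[2^{-n-1},2^{-n+1}]$. There are $O(2^n)$ of them. Every interval meeting $[0,1]$ with length in $[2^{-n-1},2^{-n}]$ lies in a member of $\mathcal I_n$ that is at most $1+4\varepsilon$ times as long.

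By Theorem 1, the expected number of $J\in\mathcal I_n$ with $\operatorname{diam}\eta(J)\ge a'\omega(|J|)$ is at most $2^{n(1-K(a')^q+o(1))}$. If $a'<a$ and $\varepsilon$ is small, these intervals cover each point of $\mathrm{Fast}(a)$ infinitely often. This gives the upper bound on the dimension. If $K(a')^q>1$, there are almost surely only finitely many such intervals, so $c_1\le K^{-1/q}$.

By monotonicity in $a$, the dimension formula holds simultaneously for all $a$.

### 6.2 Iterated logarithms

Put $\xi_h(t)=\eta(ht)/\chi(h)$. It has the law of $X_N$ with $N=\log|\log h|$.

**Lemma 6.2.** Let $f\in\mathcal N$ with $KA(f)<1$. Almost surely, some rotation of $f$ is a limit point of $\xi_h$ as $h\downarrow0$. The same holds as $h\to\infty$.

*Proof.* Choose $\varepsilon>0$ with $(1+\varepsilon)KA(f)<1$, and fix $\delta>0$. With the sign chosen according to the limit considered, and with $p$ a large constant, put
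$$h_k=\exp(\pm k^{1+\varepsilon}),\qquad r_k=\chi(h_k),\qquad e^{u_k}=r_kk^{-3p}.$$
Start $\Gamma_{u_k}$ at its first hit of radius $r_kk^{-p}$ and parametrise it by length. Divide time by $h_k$ and space by $r_k$, and call the resulting path $\tilde\xi_k$. Let $E_k$ be the event that $\tilde\xi_k$ is within $3\delta$ of some rotation of $f$ on $[0,1]$.

By (F6), outside an event $B_k$ of probability $O(k^{-2})$, all of the following hold:

- $\eta$ reaches radius $2r_kk^{-p}$ by time $h_k/k$;
- after reaching radius $\frac12r_kk^{-p}$, it avoids $B(0,r_kk^{-2p})$;
- $\xi_{h_k}$ oscillates by at most $\delta$ on subintervals of $[0,2]$ of length $2/k$.

By (6.2), off $B_k$ and for large $k$, the path $\tilde\xi_k$ is within $2\delta$ of a rotation of $\xi_{h_k}$. Theorem 1(b) gives
$$\mathbb P(E_k)\ge k^{-(1+\varepsilon)KA(f)-o(1)}-O(k^{-2}),$$
so $\sum_k\mathbb P(E_k)=\infty$.

The event $E_k$ is determined by $\Gamma_{u_k}$. It also belongs to $\mathcal F_{T_{v_k}}$, where $v_k=\log r_k+C(f,\delta)$. For large $k$, the windows $[u_k,v_k]$ are more than $s_*$ apart. Applying the lower bound in (6.1) in increasing order of scale gives
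$$\mathbb P\Big(\bigcap_{n\le k\le n'}E_k^c\Big)\le\prod_{n\le k\le n'}\big(1-\tfrac12\mathbb P(E_k)\big)\longrightarrow0\qquad(n'\to\infty).$$
So $E_k$ occurs infinitely often, while $B_k$ occurs finitely often. Let $\delta\downarrow0$ and use compactness of the rotation group. ∎

Taking $f(t)=vt$ with $Kv^q<1$ gives $c_2,c_3\ge K^{-1/q}$. For the reverse inequalities, apply (3.4) and Borel–Cantelli along $h=\vartheta^{\pm k}$, and let $\vartheta\uparrow1$.

*Proof of Theorem 2(b).* The set $\mathcal K=\{I\le1\}$ is compact. By Theorem 2(a), for small $h$,
$$\mathbb P(\operatorname{dist}(\xi_h,\mathcal K)\ge\delta)\le|\log h|^{-1-c(\delta)}.$$
So almost surely $\operatorname{dist}(\xi_{\vartheta^k},\mathcal K)\to0$ for every rational $\vartheta\in(0,1)$. For $h\in[\vartheta^{k+1},\vartheta^k]$, the path $\xi_h$ is obtained from $\xi_{\vartheta^k}$ by space and time dilations that are close to the identity when $\vartheta$ is close to $1$. Equicontinuity of $\mathcal K$ gives $\operatorname{dist}(\xi_h,\mathcal K)\to0$.

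The set of limit points is closed and $\mathcal F_{0+}$-measurable. It is therefore deterministic, and hence rotation invariant. By Lemma 6.2 it contains $\{I<1\}$, whose closure is $\mathcal K$. ∎

### 6.3 Variation

Note that $\psi(a\chi(h))\sim a^dh$ as $h\downarrow0$.

Let $a<K^{-1/q}=c_2$. By stationarity and Fubini's theorem, almost every $t$ is the left endpoint of arbitrarily short intervals $J$ on which the increment exceeds $a\chi(|J|)$. Vitali's covering theorem gives $c_0\ge a^d$, as in [HY, Proposition 5.1].

Now let $a>K^{-1/q}$. Call $J\in\mathcal I_n$ *bad* if $\operatorname{diam}\eta(J)\ge a\chi(|J|)$. By Theorem 1(a),
$$\mathbb E\sum_{J\in\mathcal I_n\text{ bad}}(\operatorname{diam}\eta(J))^d\le n^{-Ka^q+o(1)},$$
which is summable in $n$.

Assign to each interval of a partition a containing member of the appropriate $\mathcal I_n$, as in Section 6.1. Each member of $\mathcal I_n$ is used at most four times. Since $\psi(x)\le x^d$, the contribution of intervals assigned to bad members tends to zero almost surely, uniformly as the mesh tends to zero. Every other interval of length $h$ contributes at most $(1+4\varepsilon+o(1))a^dh$.

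Thus $c_0\le(1+4\varepsilon)a^d$. We conclude that $c_0=K^{-d/q}=K^{1-d}$, which completes the proof of Theorem 3. ∎
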